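\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\In}{\mathit{in}}
\newcommand{\Out}{\mathit{out}}
\newcommand{\main}{\pi_{\mathrm{main}}}
\newcommand{\rest}{\pi_{\mathrm{rest}}}

\begin{document}

\title{Testing Petri Net Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We show that every Petri net language is testable with a number of queries that does not depend on the length of the input. This was known for regular languages and for deterministic automata with a single counter and no zero tests, and it is known to fail for one counter with zero tests. Our result allows any number of counters, nondeterminism, silent transitions, and acceptance by reachability. In particular, it covers Parikh automata and reversal-bounded counter machines.

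Our algorithm also estimates distances. With $O(\eps^{-2}\log^5(1/\eps))$ non-adaptive queries to a word of length $n$, it finds the Hamming distance or the edit distance to the language up to an error of $\eps n$. For the class of Petri net languages this is optimal up to the logarithmic factor. The proof replaces runs by linear constraints on Parikh images, and shows that an approximate solution of the constraints can be repaired to a run.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A property tester for a language inspects a few letters of a long word, and distinguishes members of the language from words that are far from all members. Alon, Krivelevich, Newman, and Szegedy~\cite{AKNS} proved that for a regular language the number of inspected letters can be independent of the length of the word. They proved the same for the language of balanced parentheses of one type, and showed that it fails for some context-free languages. This raises the question of what kind of unbounded memory can be added to finite automata without losing constant-query testability.

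The simplest candidate is a counter. Lachish and Newman~\cite{LN} showed that one counter with zero tests is already too much. Goldhirsh and Viderman~\cite{GV} recovered testability for \emph{weak} deterministic one-counter automata, which lack zero tests. To our knowledge, the general case has remained open: are automata \emph{without zero tests} testable when they are nondeterministic and have many counters? These automata are the labeled Petri nets, also known as vector addition systems with states or partially blind multicounter machines~\cite{Greibach}.

In this paper we answer the question positively. As a toy instance, take the log of a pipeline with two buffers. The letter $p$ puts an item into the first buffer, $m$ moves an item to the second one, and $c$ consumes an item from there. A log is correct if no buffer underflows, both are empty at the end, and no two moves are adjacent. How many letters of a given log have to be changed to make it correct? The last condition is local and the others are global, but they cannot be treated separately: removing a factor $mm$ changes the buffer contents for the rest of the log. Our solution is to put a \emph{price} on each transition. Given the prices, each short block of the log can be corrected on its own. The relevant prices have small total variation along the log, and therefore one small sample of blocks serves for all of them.

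We obtain three results.

\textbf{1.} The distance from a word to a Petri net language is approximated by a minimum of linear programs over Parikh images (Theorem~\ref{th:relax}). The main step is a repair lemma, which turns an approximate fractional solution into an accepting run of the right length while keeping almost all letters in place.

\textbf{2.} All these programs can be evaluated from a single random sample, whose size does not depend on the length of the word (Lemma~\ref{lem:sample}).

\textbf{3.} Consequently, the Hamming distance and the edit distance to any Petri net language can be estimated within $\eps n$ using $O(\eps^{-2}\log^5(1/\eps))$ queries (Theorem~\ref{th:main}). The exponent $2$ is optimal, and the result does not extend to nets with one zero-tested or one resettable counter.

\paragraph{Related work.}
The non-adaptive, one-sided query complexity of regular languages is classified in~\cite{BFM}; it is at most $O(\eps^{-1}\log(1/\eps))$. For parentheses of one type, $O(\eps^{-2}\log(1/\eps))$ queries suffice, and two-sided error is unavoidable~\cite{AKNS}. The results closest to ours are those of~\cite{GV}, and the recent tester of Jackman, Palit, and Raskhodnikova~\cite{JPR} for excursion languages, which generalize parentheses of one type. We enlarge the class of languages, and do not claim better bounds for testing these special cases. Negative results are known for one-counter languages~\cite{LN}\cite{LNS} and for parentheses of two types~\cite{PRR03}\cite{FMS}\cite{JPR}. Tolerant testing and distance estimation were introduced in~\cite{PRR06}. Fischer, Magniez, and de Rougemont~\cite{FMR} approximate languages by polytopes of block statistics, and so test all context-free languages under the edit distance with moves. That distance allows long factors to be reordered cheaply, which ours do not.

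Our proof rests on the decomposition of runs due to Mayr, Kosaraju, and Lambert~\cite{Mayr}\cite{Kosaraju}\cite{Lambert}, and the outer shape of our repaired run comes from Lambert's iteration argument. Erasing cycles from a run and reinserting them according to a linear system is a classical technique for counter machines~\cite{GI}. Gluing blocks by short walks that respect periods follows~\cite{AKNS}. We also use Hoffman's error bound~\cite{Hoffman} and the rounding method of B\'ar\'any and Grinberg~\cite{BG}. The estimator is of the multilevel Monte Carlo type~\cite{Heinrich}\cite{Giles}, and we analyze it by chaining~\cite{Dudley}.

\section{Petri Net Languages}
\label{sec:nets}

We write $|w|$ for the length of a word, $|x|$ for the $\ell_1$-norm of a vector, and $|x|_\infty$ for its maximum norm. Vectors are compared and rounded componentwise. As usual in this area the language is fixed, and the constants in $O(\cdot)$ may depend on the net that defines it. In an equation between vectors, $O(r)$ denotes a vector of norm $O(r)$.

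\subsection{Nets}

A \emph{net} with $d$ counters consists of a finite set of transitions and two vectors $x_{\mathrm{init}},x_{\mathrm{fin}}\in\Nb^d$. Each transition $e$ has an \emph{effect} $\delta(e)\in\Zb^d$, and is either \emph{silent} or labeled by a letter of a finite alphabet $\Sigma$. A sequence $e_1\cdots e_r$ is \emph{firable} from $x$ if $x+\delta(e_1)+\dots+\delta(e_t)\ge 0$ for all $0\le t\le r$. It is an \emph{accepting run} if it is firable from $x_{\mathrm{init}}$ and leads to $x_{\mathrm{fin}}$. The label sequences of the accepting runs form a \emph{Petri net language}.

Allowing control states, or transitions that both consume from and produce on a place, gives the same languages. It suffices to split each transition into two halves joined by a private place, and to treat control states as counters. We use control states freely in examples.

\subsection{Distances}

The \emph{Hamming distance} of two words is the least number of letter substitutions that turn one into the other; it is infinite for words of different lengths. The \emph{edit distance} also allows insertions and deletions. For either of them, $\dist(w,L)$ is the distance from $w$ to a nearest word of $L$. Whether it is finite depends only on $n=|w|$, so we assume that it is finite, and that $n\ge1$.

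An \emph{$\eps$-estimator} for $L$ is a randomized algorithm that receives $n$, queries letters of $w\in\Sigma^n$, and with probability at least $2/3$ outputs a number within $\eps n$ of $\dist(w,L)$. It is \emph{non-adaptive} if it chooses all queries in advance. An \emph{$\eps$-tester} only has to distinguish $w\in L$ from $\dist(w,L)\ge\eps n$.

To treat both distances at once, we replace labels by costs. In a \emph{cost net} each transition $e$ is either \emph{reading}, with a cost $c(e,a)\in\{0,1\}$ for every $a\in\Sigma$, or silent, with a cost $c(e)\in\{0,1\}$. The \emph{reading length} $\ell(\pi)$ of a sequence $\pi$ is its number of reading transitions. For $|v|=\ell(\pi)$, let $c(\pi,v)$ be the total cost of $\pi$ when its reading transitions read the letters of $v$ in order. Define
\[
 f(w)=\min\{\,c(\rho,w)\mid \rho\text{ is an accepting run and }\ell(\rho)=|w|\,\}.
\]
For the Hamming distance, each labeled transition becomes a reading one, of cost $0$ on its label and $1$ on other letters, and silent transitions cost $0$. For the edit distance we further add a silent copy of cost $1$ of each labeled transition (an insertion), and a reading transition of effect $0$ and cost $1$ (a deletion). In both cases $f(w)=\dist(w,L)$, and $f(w)\le C_0n$ for a constant $C_0$. In the proofs we work with this cost net.

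\subsection{Expressive Power}

The following are Petri net languages.
\begin{enumerate}
\item \textbf{Excursions}. The walks with steps from a finite subset of $\Zb^d$ that stay nonnegative and end at the origin.
\item \textbf{Counting}. The languages of Parikh automata~\cite{KR} and of reversal-bounded counter machines~\cite{Greibach}, such as $\{a^rb^rc^r\mid r\in\Nb\}$.
\item \textbf{Interleaving}. The shuffles of arbitrarily many words from a regular language, that is, the logs of unboundedly many finite-state processes.
\item \textbf{Weak Exponentiation}. The language $\{a^rb^t\mid t\le 2^r\}$, whose Parikh image is not semilinear~\cite{HP}.
\item \textbf{Coverability}. The languages of nets that accept by final state alone, since silent transitions can empty the counters at the end.
\end{enumerate}
The class is closed under union, intersection, concatenation, and homomorphisms, so our results apply to all combinations of these examples.

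\section{Motivating Example}
\label{sec:example}

A small sample of a word reveals little more than the frequencies of its short factors in different regions. It is thus natural to count how often each transition is used in each region, and to impose linear constraints on these counts. The following net shows that this can be right or wrong for subtle reasons.

The net has counters $x,y,z$, initially zero, and two states $A$ and $A'$. It starts in $A$ and accepts everywhere. In $A$, a silent loop moves a token from $x$ to $y$ and increments $z$. In $A'$, a silent loop moves a token from $y$ back to $x$. The letter $a$ increments $x$, the letter $b$ switches the state, and the letter $c$ decrements $z$.

Consider $w=bbc^{n-2}$. If each loop is used $n-2$ times, then all counters balance. But $w$ is not accepted, as there is no token to move. An accepted word with $q$ letters $a$ and $r$ letters $b$ has at most $q(r/2+1)$ letters $c$, and $a^qb^{2q}c^{n-3q}$ is accepted for $q=\lceil\sqrt n\,\rceil$. Hence $w$ has distance $\Theta(\sqrt n)$, and the linear constraints are nearly right. Now delete the transitions labeled $a$. The same counts still balance, but the language is $b^*$ and the distance is $n-2$.

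The difference is that the first net can \emph{pump} the missing tokens. The decomposition recalled in the next section provides such pumps in general. Two difficulties remain. First, a run may have far more silent transitions than letters, and scheduling them may cost letters, as the switches $b$ do above. Second, under the Hamming distance a pump cannot be inserted into the word. It overwrites letters, and the rest of the run may depend on the tokens that those letters produced. Lemma~\ref{lem:repair} deals with both.

\section{Linear Relaxation}
\label{sec:relax}

We identify a walk in a graph whose edges are labeled by transitions with its sequence of transitions. The \emph{Parikh image} $[\pi]$ of a walk counts the occurrences of each edge. We extend $\delta$ and $\ell$ linearly to vectors indexed by edges. Such a vector is a \emph{circulation} if inflow equals outflow at every vertex. Let $\Nb_\omega=\Nb\cup\{\omega\}$, where $\omega+r=\omega$ for all $r\in\Zb$.

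\begin{definition}
A \emph{scheme} is a sequence $G_1e_1G_2\cdots e_{m-1}G_m$ of \emph{components} $G_i$ and transitions $e_i$, where:
\begin{itemize}
\item $G_i$ is a finite strongly connected graph with a root and an edge set $E_i$;
\item its vertices are vectors in $\Nb_\omega^d$, all with the same set $\Omega_i$ of $\omega$-coordinates, and an edge from $q$ to $q'$ is labeled by a transition $e$ with $q'=q+\delta(e)$;
\item $G_i$ comes with vectors $\In_i,\Out_i\in\Nb_\omega^d$ that agree with the root outside $\Omega_i$;
\item $\In_1=x_{\mathrm{init}}$ and $\Out_m=x_{\mathrm{fin}}$.
\end{itemize}
\end{definition}

A vector \emph{matches} $\In_i$ or $\Out_i$ if it agrees with its finite entries. An accepting run \emph{follows} the scheme if it has the form $\rho_1e_1\cdots e_{m-1}\rho_m$, where $\rho_i$ is a closed walk at the root of $G_i$, and the counter values $x_i$ before and $y_i$ after $\rho_i$ match $\In_i$ and $\Out_i$. With $\psi_i=[\rho_i]$, the tuple $\xi=(x_i,\psi_i,y_i)_{i\le m}$ then solves the \emph{characteristic equations}:
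\begin{gather*}
 \psi_i\text{ is a circulation},\qquad y_i=x_i+\delta(\psi_i),\qquad x_{i+1}=y_i+\delta(e_i),\\
 x_i\text{ matches }\In_i,\qquad y_i\text{ matches }\Out_i.
\end{gather*}
In the \emph{homogeneous} equations, $\delta(e_i)$ and the finite entries of $\In_i,\Out_i$ are replaced by $0$.

\begin{theorem}[\cite{Lambert}; see also \cite{LS}]
\label{th:klm}
For every net one can compute a finite set of schemes such that every accepting run follows one of them, and each of them has the following properties.
\begin{description}
\item[(P1)] Each $G_i$ has closed walks $\sigma_i^+,\sigma_i^-$ at its root. On the counters where $\In_i$ is finite, $\sigma_i^+$ is firable from $\In_i$, and it strictly increases those of them that lie in $\Omega_i$. On the counters where $\Out_i$ is finite, $\sigma_i^-$ is firable from $\Out_i-\delta(\sigma_i^-)$, and it strictly decreases those of them that lie in $\Omega_i$.
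\item[(P2)] The characteristic equations have a solution over $\Nb$. The homogeneous equations have a solution over $\Nb$ that is positive on all edges and on all $\omega$-entries of all $\In_i$ and $\Out_i$.
\end{description}
\end{theorem}

We fix these schemes. Let $G_i$ be a component with a reading edge. Its \emph{period} $P_i$ is the greatest common divisor of the reading lengths of its closed walks. All walks from the root to a vertex have the same reading length modulo $P_i$, which we call the \emph{phase} of the vertex. We fix a common multiple $R\ge2$ of the periods in all schemes, so large that the following holds. If $r\ge R-1$ and $r\equiv\mathrm{phase}(q')-\mathrm{phase}(q)\pmod{P_i}$, then some walk from $q$ to $q'$ has reading length $r$, has $O(r)$ edges, and visits all vertices. We call it a \emph{connector}. To obtain one, take a fixed walk from $q$ to $q'$ through all vertices, and append closed walks from a fixed finite set whose reading lengths have greatest common divisor $P_i$.

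A \emph{step} is a simple silent path, possibly empty, followed by a reading edge. A \emph{piece of phase $\varphi$} is a walk that consists of steps and starts at a vertex of phase $\varphi$. A piece $\pi$ has $O(\ell(\pi))$ edges.

For an integer parameter $\kappa\ge1$ we put
\[
 k=R\,2^\kappa,\qquad N=\lfloor n/k\rfloor,\qquad\text{and assume}\quad n\ge k^2\kappa^2 .
\]
In particular $k\le n/k$. We cut the first $Nk$ positions into $N$ \emph{blocks} of length $k$, and write $w_j$ for the factor of $w$ in block $j$.

\begin{definition}
\label{def:profile}
Let $\rho=\rho_1e_1\cdots\rho_m$ be an accepting run that follows a scheme, has reading length $n$, and whose silent transitions have total cost $s\le C_0n$. Let $o_i$ be the reading length of the part of $\rho$ before $\rho_i$, and let the \emph{window} $I_i$ be the interval of blocks that are read entirely by $\rho_i$.
\begin{itemize}
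\item If $I_i\ne\emptyset$, put $\varphi_i=-o_i\bmod P_i$, and cut $\rho_i$ right after the last reading edge of each block of $I_i$ except the last block. This gives one \emph{segment} for each $j\in I_i$. If $I_i=\emptyset$, then $\rho_i$ is a single segment.
\item Scan each segment from left to right, and erase every simple silent cycle as soon as it closes. Let $u_{ij}$ be the Parikh image of what remains of segment $j$.
\end{itemize}
The \emph{profile} of $\rho$ consists of the scheme, the number $s$, the windows $I_i$, the phases $\varphi_i$, and the vectors $u_{ij}$ for $j\in I_i$.
\end{definition}

A segment has fewer than $3k$ reading edges, so $|u_{ij}|=O(k)$. Hence there are finitely many profiles for given $n$ and $k$. They do not depend on the letters of $w$.

\begin{definition}
A \emph{plan} $\mu$ for a profile gives, for all $i$ and $j\in I_i$, a probability distribution $\mu_{ij}$ on the pieces in $G_i$ of phase $\varphi_i$ and reading length $k$. Writing $[\mu_{ij}]$ and $c(\mu_{ij},v)$ for the expectations of $[\pi]$ and $c(\pi,v)$, we define
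\begin{align*}
 \cost(\mu,w)&=s+\sum_i\sum_{j\in I_i}c(\mu_{ij},w_j),\\
 \dev(\mu)&=\sum_i\max_{t\in I_i}\Big|\sum_{j\in I_i,\,j\le t}\big([\mu_{ij}]-u_{ij}\big)\Big|_\infty ,
\end{align*}
where empty windows contribute $0$.
\end{definition}

A plan is much weaker than a run: it is fractional, its pieces need not fit together, and it may drive counters below zero or miss $x_{\mathrm{fin}}$. The next lemma bounds the cost of correcting all this.

\begin{lemma}[Repair property]
\label{lem:repair}
There is an integer $B\ge1$, depending only on the net and $k$, such that $B=O(\log k)$ and every plan $\mu$ for every profile satisfies
\[
 f(w)\le\cost(\mu,w)+B\cdot\big(\dev(\mu)+n/k\big)\qquad\text{for all }w\in\Sigma^n .
\]
\end{lemma}
\begin{proof}[outline; the complete proof is in Appendix~\ref{app:repair}]
Take a run with the given profile. We first replace its erased silent cycles by a fractional collection of total size $O(n)$, keeping the counters nonnegative at the ends of all segments. Let $M$ be a large constant multiple of $\dev(\mu)+n/k$. We add $M$ copies of the homogeneous solution from (P2), and scale the old solution down so that the reading length stays $n$. By (P1), the added copies can raise all counters of $\Omega_i$ by about $M$ for the stay in $G_i$. This reserve absorbs the deviation and all rounding errors.

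The scaling shrinks and shifts each window by $O(M)$ positions. We cannot shift the pieces with it, since they would then read other letters. Instead we leave most pieces in place, and at distance $r$ from an end of the window we spend a fraction $O(M/r)$ of the positions on making up for the displaced ones. The resulting harmonic sum is $O(M\log k)$. Finally we round the plan, join the pieces by connectors, and use the remaining edges in an Eulerian walk. \qed
\end{proof}

The lemma allows us to treat the deviation as a penalty, and then to decouple the blocks by duality. For a component $G$ with edge set $E$ that has a reading edge, a phase $\varphi$, a word $v$, and a \emph{price} $\vartheta\in\Rb\times\Rb^E$, let
\[
 g_{G,\varphi}(v,\vartheta)=\min_\pi\ \vartheta\cdot\big(c(\pi,v),[\pi]\big),
\]
where $\pi$ ranges over the pieces in $G$ of phase $\varphi$ and reading length $|v|$. Given a profile, let $\Theta_i$ be the set of sequences $(\theta_j)_{j\in I_i}$ in $\Rb^{E_i}$ with $\sum_{j\in I_i}|\theta_j-\theta_{j+1}|\le B$, where the term after the last is $0$. Define
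\begin{equation}
\label{eq:F}
 F(w)=\min_{\text{profiles}}\Big(s+\sum_i\max_{\theta\in\Theta_i}\sum_{j\in I_i}
 \Big(g_{G_i,\varphi_i}\big(w_j,(1,\theta_j)\big)-\theta_j\cdot u_{ij}\Big)\Big).
\end{equation}

\begin{theorem}
\label{th:relax}
For all $w\in\Sigma^n$ we have $|F(w)-f(w)|=O(Bn/k)$.
\end{theorem}
\begin{proof}
\emph{Duality.} Fix a profile. The $i$-th summand of $B\cdot\dev(\mu)$ is the maximum of $\sum_t\zeta_t\cdot\sum_{j\le t}([\mu_{ij}]-u_{ij})$ over all $(\zeta_t)_{t\in I_i}$ with $\sum_t|\zeta_t|\le B$. With $\theta_j=\sum_{t\ge j}\zeta_t$, this becomes the maximum of $\sum_j\theta_j\cdot([\mu_{ij}]-u_{ij})$ over $\Theta_i$. Plans and prices range over polytopes, and the objective is affine in each. By the minimax theorem we may minimize over plans inside the maximum, and this minimum splits into one term per block. Hence $F(w)$ is the least value of $\cost(\mu,w)+B\cdot\dev(\mu)$ over all profiles and plans.

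\emph{Comparison.} Lemma~\ref{lem:repair} now gives $f(w)\le F(w)+Bn/k$. Conversely, take a run of cost $f(w)\le C_0n$ and its profile. After the erasure of cycles, the steps that read a block $j\in I_i$ form a piece of phase $\varphi_i$. Its Parikh image equals $u_{ij}$, unless $j$ is the first or last block of $I_i$, where they differ by $O(k)$. These pieces form a plan of cost at most $f(w)$ and deviation $O(k)$. So $F(w)\le f(w)+O(Bk)$, and $k\le n/k$. \qed
\end{proof}

\section{Estimation Procedure}
\label{sec:procedure}

The word $w$ enters \eqref{eq:F} only through the functions $g$. We could estimate their sums by sampling about $k^2$ whole blocks, at a cost of $k^3$ queries. We save almost a factor of $k$ by using that $g$ is nearly additive.

Fix $G$ and $\varphi$, and omit them from the notation. For nonempty words $v,v'$ of lengths divisible by $R$, and for $|\vartheta|,|\vartheta'|\le1$, we have
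\begin{align}
 |g(v,\vartheta)-g(v,\vartheta')|&=O(|v|\cdot|\vartheta-\vartheta'|),\label{eq:lip}\\
 |g(vv',\vartheta)-g(v,\vartheta)-g(v',\vartheta)|&=O(1).\label{eq:add}
\end{align}
The first bound holds because a piece for $v$ has $O(|v|)$ edges. For the second, a piece for $vv'$ splits into pieces of phase $\varphi$ for $v$ and $v'$. Conversely, let $\pi$ and $\pi'$ be pieces for $v$ and $v'$. Replace the part of $\pi'$ before its $R$-th reading edge by a connector of reading length $R-1$ that starts at the end of $\pi$, with its silent cycles erased. Appending the result to $\pi$ gives a piece for $vv'$, and the total cost and Parikh image have changed by $O(1)$.

\medskip
\textbf{Cells} For $0\le l\le\kappa$, cut each block into \emph{cells} of level $l$, of length $R2^l$. We identify a cell with the factor of $w$ that it holds, and write $j(v)$ for the block of a cell $v$. Put $D(v,\vartheta)=g(v,\vartheta)$ at level $0$. For a cell $v$ of higher level, with halves $v_1,v_2$, put
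\[
 D(v,\vartheta)=g(v,\vartheta)-g(v_1,\vartheta)-g(v_2,\vartheta).
\]
Then $g(w_j,\vartheta)=\sum_{j(v)=j}D(v,\vartheta)$. By \eqref{eq:lip} and \eqref{eq:add}, for $|\vartheta|,|\vartheta'|\le1$,
\begin{equation}
\label{eq:D}
 |D(v,\vartheta)-D(v,\vartheta')|=O\big(\min\{1,\ |v|\cdot|\vartheta-\vartheta'|\}\big).
\end{equation}

\textbf{The estimator} Select each cell independently with probability $p=k^2\kappa^2/n$, and query all letters of the selected cells. The expected number of queries is at most $(\kappa+1)k^2\kappa^2$. Let $\chi_v\in\{0,1\}$ indicate that $v$ is selected, and put
\[
 \hat g_j(\vartheta)=\frac1p\sum_{j(v)=j}\chi_v\,D(v,\vartheta).
\]
We use the same selection for all $G$ and $\varphi$. The output $\hat F$ is given by \eqref{eq:F}, with each $g(w_j,\cdot)$ replaced by the corresponding $\hat g_j$.

\medskip
\textbf{Accuracy} Since \eqref{eq:F} optimizes over prices and windows, we need an error bound that holds for all of them at once. Let $\mathcal V$ be the set of sequences of prices $\vartheta=(\vartheta_1,\dots,\vartheta_N)$ with $|\vartheta_1|+\sum_{j<N}|\vartheta_{j+1}-\vartheta_j|\le1$.

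\begin{lemma}[Uniform sampling]
\label{lem:sample}
Let $X(\vartheta)=\sum_{j=1}^N\big(\hat g_j(\vartheta_j)-g(w_j,\vartheta_j)\big)$. Then $\Eb\sup_{\vartheta\in\mathcal V}|X(\vartheta)|=O(n/k)$.
\end{lemma}
\begin{proof}
We have $X(\vartheta)=\sum_v(\chi_v/p-1)D(v,\vartheta_{j(v)})$. We use the maximal form of Bernstein's inequality~\cite[Chap.~2]{BLM}: if $\mathcal A$ is a finite set of vectors $(a_v)_v$ with $\sum_va_v^2\le V$ and $|a_v|\le b$, then
\begin{equation}
\label{eq:bern}
 \Eb\max_{a\in\mathcal A}\Big|\sum_v(\chi_v/p-1)a_v\Big|
 =O\Big(\sqrt{V\log(2|\mathcal A|)/p}+b\log(2|\mathcal A|)/p\Big).
\end{equation}

\emph{Approximations.} Let $r^*$ be the largest integer with $2^{r^*}\le k\kappa$. Then $r^*=O(\kappa)$ and $2^{r^*}\le N$. For each $0\le r\le r^*$, fix a partition of $\{1,\dots,N\}$ into $2^r$ intervals of size at most $2N/2^r$. For $\vartheta\in\mathcal V$, let $\vartheta^{(r)}$ be constant on each interval $A$, and equal there to the first value of $\vartheta$ on $A$ with its coordinates rounded toward zero to multiples of $2^{-r}$. Let $\beta_A=\max_{j\in A}|\vartheta_j-\vartheta^{(r)}_j|$. This is at most the variation of $\vartheta$ inside $A$ plus $O(2^{-r})$. Therefore
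\begin{equation}
\label{eq:approx}
 \sum_A\beta_A=O(1)\qquad\text{and}\qquad\sum_j|\vartheta_j-\vartheta_j^{(r)}|=O(N2^{-r}).
\end{equation}
The second bound also holds for $r=-1$ if we put $\vartheta^{(-1)}=0$; note that $X(0)=0$. The sequence $2^r\vartheta^{(r)}$ is described by its first value and its jumps between intervals. These are $O(2^r)$ integers of total absolute value $O(2^r)$. So $\vartheta^{(r)}$ takes only $\exp(O(2^r))$ values as $\vartheta$ ranges over $\mathcal V$.

\emph{Increments.} Fix $0\le r\le r^*$. The difference $X(\vartheta^{(r)})-X(\vartheta^{(r-1)})$ is a sum as in \eqref{eq:bern}, with $\log(2|\mathcal A|)=O(2^r)$ and, by \eqref{eq:D}, with $b=O(1)$. Put $\Delta_j=|\vartheta_j^{(r)}-\vartheta_j^{(r-1)}|$. A block has fewer than $k2^{-l}$ cells of level $l$, so \eqref{eq:D} and \eqref{eq:approx} give
\[
 \sum_va_v^2=O\Big(\sum_j\sum_{l\ge0}k2^{-l}\min\{1,2^l\Delta_j\}^2\Big)
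 =O\Big(k\sum_j\Delta_j\Big)=O(n2^{-r}).
\]
Here the sum over $l$ was split at $2^l\Delta_j=1$ into two geometric series. By \eqref{eq:bern}, the expected supremum of the absolute difference is $O(\sqrt{n/p}+2^r/p)=O(n/(k\kappa))$. Summing over $r$, we get $\Eb\sup_\vartheta|X(\vartheta^{(r^*)})|=O(n/k)$.

\emph{Remainder.} For an interval $A$ of the partition for $r^*$, put
\[
 Y_A=\sum_{j(v)\in A}(\chi_v/p+1)|v|=2(\kappa+1)k|A|+\sum_{j(v)\in A}(\chi_v/p-1)|v| .
\]
By \eqref{eq:D} and \eqref{eq:approx}, $|X(\vartheta)-X(\vartheta^{(r^*)})|=O(\sum_A\beta_AY_A)=O(\max_AY_A)$. Since $k|A|=O(n/(k\kappa))$, the first term of $Y_A$ is $O(n/k)$. To the second term we apply \eqref{eq:bern} with $b=k$, $V=O(n/\kappa)$, and $\log(2|\mathcal A|)=O(\kappa)$, which gives $O(n/(k\kappa))$. Thus $\Eb\max_AY_A=O(n/k)$. \qed
\end{proof}

\textbf{Effectiveness} We count only queries, but the estimator is computable from the net. A finite control can follow a scheme, erase cycles, and compare a run with a candidate profile. Each of the boundedly many comparisons with $\In_i$ and $\Out_i$ can be postponed to the end of the run by freezing a private copy of the counters. Thus the set of profiles is computable by Petri net reachability~\cite{Mayr}\cite{Kosaraju}, and so is $f(w)$ when all of $w$ is known. Each maximum in $\hat F$ is that of a rational piecewise linear function over a polytope.

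\section{Query Complexity}
\label{sec:complex}

\begin{theorem}
\label{th:main}
Under both the Hamming and the edit distance, every Petri net language has a non-adaptive $\eps$-estimator with $O(\eps^{-2}\log^5(1/\eps))$ queries, for all $0<\eps\le1/2$. For some Petri net language, every $\eps$-tester needs $\Omega(\eps^{-2})$ queries on long words.
\end{theorem}
\begin{proof}
\emph{Upper bound.} Suppose first that $n\ge k^2\kappa^2$. There are constantly many pairs $(G,\varphi)$. By Lemma~\ref{lem:sample} and Markov's inequality, with probability at least $5/6$ we have $\sup_{\mathcal V}|X|=O(n/k)$ for all of them. For $\theta\in\Theta_i$, the sequence that equals $(1,\theta_j)$ on $I_i$ and $0$ elsewhere lies in $(2B+2)\mathcal V$. The functions $g$ and $\hat g_j$ are positively homogeneous in the price, and vanish at $0$. So every inner sum in \eqref{eq:F} is estimated within $O(Bn/k)$, and hence $|\hat F-F(w)|=O(Bn/k)$. By Theorem~\ref{th:relax},
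\[
 |\hat F-\dist(w,L)|=O(n\log k/k).
\]
Choose the least $\kappa$ that makes this bound at most $\eps n$. Then $k=O(\eps^{-1}\log(1/\eps))$ and $\kappa=O(\log(1/\eps))$. If the selected cells have more than $6(\kappa+1)k^2\kappa^2$ letters, which happens with probability at most $1/6$, we output $0$ without querying. If $n<k^2\kappa^2$, we read the whole word. In all cases we make $O(k^2\kappa^3)=O(\eps^{-2}\log^5(1/\eps))$ queries.

\emph{Lower bound.} This is the folklore bound for majority. Let $L$ consist of the words over $\{a,b\}$ with at least as many $a$'s as $b$'s, and let $\eps\le1/8$. Draw letters independently, with $a$ having probability $1/2+2\eps$ in one experiment and $1/2-2\eps$ in the other. An edit changes the difference of the letter counts by at most $2$. So with probability tending to $1$ as $n$ grows, the word is in $L$ in the first experiment, and at distance at least $\eps n$ in the second. The answers to $q$ queries, even adaptive ones, have Kullback--Leibler divergence $O(q\eps^2)$ between the experiments. Pinsker's inequality gives $q=\Omega(\eps^{-2})$. \qed
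\end{proof}

Running the estimator with $\eps=(\eps_2-\eps_1)/3$ yields tolerant testers, and for $\eps_1=0$ ordinary ones.

\begin{corollary}
For every Petri net language $L$ and all $0\le\eps_1<\eps_2\le1$, one can distinguish $\dist(w,L)\le\eps_1n$ from $\dist(w,L)\ge\eps_2n$ with a number of queries that depends only on $L$ and $\eps_2-\eps_1$.
\end{corollary}

\subsection{Untestable Extensions}

The two most common extensions of nets, zero tests and resets, both destroy testability. For zero tests this is the following known result.

\begin{theorem}[\cite{LN}; see also \cite{LNS}]
\label{th:ln}
Some language of a deterministic one-counter automaton with zero tests is not testable with constantly many queries under the Hamming distance.
\end{theorem}

\begin{corollary}
Theorem~\ref{th:main} fails for nets with control states and two counters, one of which can be reset to zero.
\end{corollary}
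\begin{proof}
We simulate the automaton of Theorem~\ref{th:ln} by the standard construction of~\cite{AK}. Both counters receive its increments and decrements. A test for a positive value is a decrement followed by an increment, and a zero test resets the first counter. After acceptance, both counters are decremented together and must reach $0$. Their difference is the total amount lost in resets, so this is possible exactly when all zero tests were correct. \qed
\end{proof}

\section{Conclusion and Future Work}

We showed that counters without zero tests preserve the constant-query testability of finite automata, for any number of counters and in the presence of nondeterminism and silent transitions. The distance to such a language can be estimated at almost the cost of estimating the frequency of a single letter.

Three questions remain. We do not know whether the logarithmic factors can be removed. Our constants come from Theorem~\ref{th:klm} and may be enormous, and it would be useful to have good bounds for subclasses such as Parikh automata. Finally, our estimator enumerates profiles, so its running time depends on $n$ although its number of queries does not. A coarser set of profiles might remove this dependence.

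\clearpage
\appendix

\section{Proof of Lemma~\ref{lem:repair}}
\label{app:repair}

Fix a run $\rho$ as in Definition~\ref{def:profile}, and its solution $\xi=(x_i,\psi_i,y_i)_i$ of the characteristic equations. Let $S_i$ be the set of simple silent cycles of $G_i$. For $z\in\Rb^{S_i}$, the Parikh image $[z]$, the effect $\delta(z)$, and the cost $c(z)$ are defined by linearity. Let $z_{ij}\in\Nb^{S_i}$ count the cycles erased from segment $j$ of $\rho_i$. Then $\psi_i=\sum_j(u_{ij}+[z_{ij}])$ and $\sum_j|u_{ij}|=O(n)$. We prove three auxiliary lemmas, and then construct the repaired run.

\subsection{Bounding the Silent Cycles}

The vectors $z_{ij}$ can be arbitrarily large. To shrink them we use Hoffman's bound~\cite{Hoffman}: for every matrix $A$ there is a constant $C_A$ such that, whenever the polyhedron $\{x\mid Ax\ge b\}$ is nonempty, each point $x$ is within distance $C_A|\max(b-Ax,0)|$ of it.

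\begin{lemma}
\label{lem:silent}
There are real vectors $\tilde z_{ij}\ge0$ and a real solution $\tilde\xi=(\tilde x_i,\tilde\psi_i,\tilde y_i)_i\ge0$ of the characteristic equations such that:
\begin{enumerate}
\item $\tilde\psi_i=\sum_j(u_{ij}+[\tilde z_{ij}])$;
\item $\tilde x_i+\sum_{j\le t}(\delta(u_{ij})+\delta(\tilde z_{ij}))\ge0$ for every segment $t$ of $\rho_i$;
\item $\sum_{i,j}|\tilde z_{ij}|=O(n)$ and $\sum_{i,j}c(\tilde z_{ij})\le s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal C$ be the cone of nonnegative tuples $(x'_i,\alpha_i,\beta_i,y'_i)_i$, with $x'_i,y'_i\in\Rb^d$ and $\alpha_i,\beta_i\in\Rb^{S_i}$, such that $x'_i$ and $y'_i$ vanish on the finite entries of $\In_i$ and $\Out_i$ respectively, and
\[
 x'_i+\delta(\alpha_i)\ge0,\qquad y'_i=x'_i+\delta(\alpha_i+\beta_i),\qquad x'_{i+1}=y'_i,\qquad c(\alpha_i+\beta_i)=0 .
\]
It depends only on the scheme. Fix a point $(x_i^*,\alpha_i^*,\beta_i^*,y_i^*)_i$ in its relative interior. Every defining inequality that is tight at this point is tight on all of $\mathcal C$. Let $S'_i$ be the support of $\alpha_i^*$, and $D_i$ the support of $x_i^*+\delta(\alpha_i^*)$. Replacing $(\alpha^*_i,\beta^*_i)$ by $(\alpha^*_i+\beta^*_i,0)$ or by $(0,\alpha^*_i+\beta^*_i)$ gives another point of $\mathcal C$. Therefore $\beta_i^*$ also has support $S'_i$, and $x_i^*$ vanishes outside $D_i$. It follows that $\delta(\alpha_i^*)$ vanishes outside $D_i$.

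\emph{Totals.} Let $Z_i=\sum_jz_{ij}$. The tuple $(x_i,Z_i,0,y_i)_i$ violates each constraint of $\mathcal C$ by $O(n)$, because $\sum_j|u_{ij}|=O(n)$ and $s\le C_0n$. By Hoffman's bound, it is within $O(n)$ of a point $(x_i^\circ,\alpha_i^\circ,\beta_i^\circ,y_i^\circ)_i$ of $\mathcal C$. Let $\Lambda$ be a sufficiently large constant multiple of $n$, and put
\begin{gather*}
 \tilde x_i=x_i-x_i^\circ+\Lambda x_i^*,\qquad \tilde y_i=y_i-y_i^\circ+\Lambda y_i^*,\\
 \tilde Z_i=Z_i-\alpha_i^\circ-\beta_i^\circ+\Lambda(\alpha_i^*+\beta_i^*).
\end{gather*}
In a coordinate where the starred term is zero, the circled terms are zero too, and the value is unchanged. In any other coordinate the value is $\Lambda$ times a positive constant, plus $O(n)$. So these vectors are nonnegative and have norm $O(n)$. With $\tilde\psi_i=\sum_ju_{ij}+[\tilde Z_i]$ they solve the characteristic equations, and $\sum_ic(\tilde Z_i)=\sum_ic(Z_i)\le s$.

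\emph{Distribution.} It remains to distribute $\tilde Z_i$ among the segments. We drop the index $i$, and number the segments $1,\dots,q$. Write $z_j=z'_j+z''_j$, where $z'_j$ is supported on $S'$ and $z''_j$ outside it. As $\alpha^\circ$ vanishes outside $S'$, we have $\sum_j|z''_j|=O(n)$. Hence the vectors $b_j=\delta(u_j)+\delta(z''_j)$ satisfy $\sum_j|b_j|=O(n)$. Consider the polyhedra
\[
 \mathcal P_t=\{\,a\in\Rb^{S'}\mid x+b_1+\dots+b_t+\delta(a)\ge0\text{ outside }D\,\}.
\]
They have the same constraint matrix, and $\mathcal P_t$ contains $z'_1+\dots+z'_t$ because $\rho$ is a run. Let $a_0=0\in\mathcal P_0$. Given $a_{t-1}\in\mathcal P_{t-1}$, Hoffman's bound yields a point of $\mathcal P_t$ within $O(|b_t|)$ of it. Adding a multiple of $\alpha^*$ does not leave $\mathcal P_t$, and $\alpha^*$ is positive on $S'$. So there is $a_t\in\mathcal P_t$ with $a_t\ge a_{t-1}$ and $|a_t-a_{t-1}|=O(|b_t|)$. In particular $|a_t|=O(n)$, independently of $\Lambda$.

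Put $A_0=0$ and $A_t=a_t+\Lambda\alpha^*$ for $0<t<q$, and let $A_q$ be the restriction of $\tilde Z$ to $S'$. This sequence is nondecreasing; for the last step, note that $A_q-A_{q-1}\ge\Lambda\beta^*-O(n)\ge0$ on $S'$. Define $\tilde z_t=z''_t+A_t-A_{t-1}$. These vectors are nonnegative and sum to $\tilde Z$, which proves items 1 and 3.

For $t=q$ the vector in item 2 is $\tilde y\ge0$. For $t<q$ it is
\[
 \tilde x+b_1+\dots+b_t+\delta(a_t)+\Lambda\delta(\alpha^*).
\]
Outside $D$ this is nonnegative, because there $\tilde x=x$ and $\delta(\alpha^*)=0$, and because $a_t\in\mathcal P_t$. On $D$ it equals $\Lambda(x^*+\delta(\alpha^*))+O(n)\ge0$. \qed
\end{proof}

\subsection{Moving and Rounding a Plan}

\begin{lemma}
\label{lem:move}
Let $I,I'$ be nonempty intervals of integers with $|I|\le N$, whose corresponding endpoints differ by at most $\Delta\ge1$. There is a nonnegative matrix $(W_{tj})_{t\in I',j\in I}$ with row sums $1$ such that:
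\begin{enumerate}
\item all column sums equal $|I'|/|I|$;
\item for each $t$, the partial column sums $\sum_{t'\le t}W_{t'j}$ are nonincreasing in $j$;
\item the \emph{defect} $\sum_{t\in I'}(1-W_{tt})$ is $O(\Delta\log(2+N/\Delta))$, where $W_{tt}=0$ for $t\notin I$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $I$ and $I'$ are disjoint, then $|I'|\le\Delta$ and we take all entries equal. Otherwise $I'$ arises from $I$ by first removing, and then adding, at most $\Delta$ elements at each end, with the interval staying nonempty.

We may treat these four operations separately and multiply their matrices. Indeed, item 2 says that multiplication by $W$ preserves the set of nonnegative nonincreasing row vectors. So items 1 and 2 pass to products. The defect of a product is at most the sum of the defects, since $(W'W)_{tt}\ge W'_{tt}W_{tt}$. Moreover, given item 1, item 2 is invariant under reversing both intervals. Hence it suffices to consider the left end.

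To add $b\le\Delta$ elements, use uniform rows for the new elements and the identity matrix for the old ones. The defect is $b$.

To remove the first $b$ elements from $\{1,\dots,q\}$, where $1\le b<q$ and $b\le\Delta$, define for $b\le t\le q$
\[
 U_{tj}=\begin{cases}1-b/t&\text{if }j\le t,\\0&\text{if }j>t,\end{cases}
\]
and put $W_{tj}=U_{tj}-U_{t-1,j}\ge0$ for $t>b$. Row $t$ of $U$ sums to $t-b$, so the rows of $W$ sum to $1$. As $U_{bj}=0$, the partial column sums of $W$ are the $U_{tj}$, which gives items 1 and 2. The defect is $\sum_{t=b+1}^qb/t\le b\ln(q/b)\le\Delta\ln(1+N/\Delta)$. \qed
\end{proof}

The next lemma is due to B\'ar\'any and Grinberg; we include the short argument.

\begin{lemma}[\cite{BG}]
\label{lem:round}
Given a finite sequence of finitely supported distributions on vectors of norm at most $b$ in $\Rb^r$, one can choose a vector from the support of each so that every prefix sum is within $2rb$ of the corresponding sum of expectations.
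\end{lemma}
\begin{proof}
Process the distributions in order, and call one \emph{open} if it is not a point mass. After adding the $t$-th one, consider all ways to change the open distributions among the first $t$ without enlarging their supports or changing the sum of their expectations. Pass to a vertex of this polytope. If $q$ distributions were open, the vertex has at most $q+r$ nonzero entries, so at most $r$ remain open. Only these can change later, which moves the $t$-th prefix sum by at most $2rb$. At the end, choose arbitrarily from the distributions that are still open. \qed
\end{proof}

\subsection{Constructing the Run}

Let $\mu$ be a plan for the profile of $\rho$, and take $\tilde\xi$ and $\tilde z_{ij}$ from Lemma~\ref{lem:silent}. Put
\[
 \eta=\lceil\dev(\mu)+n/k\rceil\ge k,\qquad M_0=C_1\eta,\qquad M=C_2\eta .
\]
The integer constants $1\le C_1\le C_2$ are chosen in Steps 3 and 4, in this order. Until then, the constants in $O(\cdot)$ do not depend on them. We show that $f(w)\le\cost(\mu,w)+O(M\log k)$, which proves the lemma.

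Let $h=(x_i^h,\psi_i^h,y_i^h)_i$ be the homogeneous solution from (P2). After multiplying it by a constant, we may assume two things. First, $\psi_i^h-[\sigma_i^+]-[\sigma_i^-]\ge1$ on every edge. By Euler's theorem, this circulation is the Parikh image of a closed walk $\tau_i$ at the root. Second, on each $\omega$-entry of $\In_i$, the value of $x_i^h$ exceeds the sum of $|\delta(e)|$ along $\sigma_i^+$, and likewise for $\Out_i$, $y_i^h$, and $\sigma_i^-$. Together with (P1), this shows that the vectors $x_i^+=x_i^h+\delta(\sigma_i^+)$ and $x_i^-=y_i^h-\delta(\sigma_i^-)$ satisfy
\begin{equation}
\label{eq:pm}
 x_i^+\ge1\text{ and }x_i^-\ge1\text{ on }\Omega_i,\qquad \delta(\tau_i)=x_i^--x_i^+ .
\end{equation}

\medskip\noindent
\textbf{Step 1: a new integer solution.}
Write $\ell(\xi)=\sum_i\ell(\psi_i)$, and similarly for other tuples. If $\ell(h)=0$, then no component has a reading edge, so $n<m$ and $f(w)=O(1)$. Otherwise, let $\xi^0$ be a solution of the characteristic equations that is fixed once for the scheme. Then $\ell(\xi)-\ell(\xi^0)=n-O(1)$. If this number is at most $2M\ell(h)$, then $f(w)\le C_0n=O(M)$ and we are done. So we may assume that
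\[
 \gamma=\frac{M\ell(h)}{\ell(\xi)-\ell(\xi^0)}
\]
satisfies $0<\gamma<1/2$; also $\gamma n=O(M)$.

The tuple $(1-\gamma)\tilde\xi+\gamma\xi^0+Mh$ solves the characteristic equations. Since $\ell(\tilde\psi_i)=\ell(\psi_i)$, its reading length is $\ell(\xi)$. Its difference from $\xi$ therefore lies in the space of homogeneous solutions with $\ell=0$. Expand this difference in a fixed basis of integer vectors of that space, round the coefficients to multiples of $R$, and add the result to $\xi$. We obtain an integer solution $\xi'=(x'_i,\psi'_i,y'_i)_i$ with
\begin{equation}
\label{eq:xi}
 \xi'=(1-\gamma)\tilde\xi+Mh+O(1),\qquad \xi'\equiv\xi\pmod R,\qquad \ell(\xi')=\ell(\xi).
\end{equation}

For each $i$ we construct a closed walk $\rho'_i$ at the root that has Parikh image $\psi'_i$ and is firable from $x'_i$. Then $\rho'=\rho'_1e_1\cdots\rho'_m$ is an accepting run of reading length $n$. The number $o'_i$ of letters read before $\rho'_i$ is determined by $\xi'$. By \eqref{eq:xi}, $o'_i\equiv o_i\pmod R$ and $o'_i=o_i+O(M)$. So the components can be treated separately, and in Steps 2--4 we mostly drop the index $i$. The walk will be
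\[
 \rho'_i=(\sigma^+)^M\ \tau^{M-M_0}\ \main\ \rest\ (\sigma^-)^M .
\]

\medskip\noindent
\textbf{Step 2: the walk $\main$.}
This walk starts after $o''=o'+M\ell(\sigma^+)+(M-M_0)\ell(\tau)$ letters. To give its cost a meaning before we know that it fits into $w$, we pad $w$ on the right with arbitrary letters. Let $K$ be the convex hull of $0$ and the vectors $(1-\gamma)\sum_{j\le t}(u_j+[\tilde z_j])$, where $t$ ranges over the segments. We construct a closed walk $\main$ at the root such that:
\begin{description}
\item[(a)] $[\main]=(1-\gamma)\tilde\psi+O(\eta)$;
\item[(b)] the Parikh image of every prefix of $\main$ is within $O(\eta)$ of $K$;
\item[(c)] its cost is at most $\sum_{j\in I}c(\mu_j,w_j)+\sum_jc(\tilde z_j)+O(M\log k)$.
\end{description}

\emph{Empty window.} If $I=\emptyset$, there is one segment, with $|u|=O(k)$ and $|\tilde z|=O(n)$. Take a fixed closed walk at the root through all vertices, and insert silent cycles with multiplicities $\lfloor(1-\gamma)\tilde z/k\rfloor$. The result has $O(n/k)$ edges and Parikh image $(1-\gamma)[\tilde z]/k+O(1)$. Its $k$-th power satisfies (a)--(c). From now on let $I\ne\emptyset$.

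\emph{Moving.} We have $o''\equiv o\pmod P$ and $o''=o+O(M)$. Let $I'$ be the interval of $\lceil(1-\gamma)|I|\rceil$ blocks that begins with the first block preceded by at least $o''+R$ letters. Since $\gamma|I|=O(M/k)$, the endpoints of $I$ and $I'$ differ by at most some $\Delta=O(M/k)$. We take $\Delta\ge M/k\ge n/k^2$, so that $N/\Delta\le k$. Let $W$ be the matrix from Lemma~\ref{lem:move}, and let $\nu=|I'|/|I|$. Then $\nu\le1$ and $0\le\nu-(1-\gamma)\le1/|I|$. For $t\in I'$ put
\[
 \mu'_t=\sum_{j\in I}W_{tj}\,\mu_j,\qquad z'_t=\frac{1-\gamma}{\nu}\sum_{j\in I}W_{tj}\,\tilde z_j .
\]

By items 1 and 2 of Lemma~\ref{lem:move}, each vector of partial column sums of $W$ is $\nu$ times a convex combination of indicator vectors of prefixes $J$ of $I$, the empty prefix included. So each partial sum $Q_t=\sum_{t'\le t}([\mu'_{t'}]+[z'_{t'}])$ is a convex combination of the vectors
\[
 \nu\sum_{j\in J}[\mu_j]+(1-\gamma)\sum_{j\in J}[\tilde z_j]
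 =(1-\gamma)\sum_{j\in J}\big(u_j+[\tilde z_j]\big)+O(\dev(\mu)+k).
\]
Thus every $Q_t$ is within $O(\eta)$ of $K$. For the last $t$ only $J=I$ occurs, and $Q_t=(1-\gamma)\tilde\psi+O(\eta)$. A piece costs $O(k)$ on any block, so item 3 gives
\[
 \sum_{t\in I'}c(\mu'_t,w_t)\le\sum_{j\in I}c(\mu_j,w_j)+O(M\log k).
\]
Moreover $\sum_tz'_t=(1-\gamma)\sum_j\tilde z_j$.

\emph{Rounding.} Apply Lemma~\ref{lem:round} to the vectors $(c(\pi,w_t),[\pi])$ with $\pi$ drawn from $\mu'_t$. We obtain pieces $\pi_t$, for $t\in I'$, such that replacing all $\mu'_t$ by $\pi_t$ changes each $Q_t$ and the total cost by $O(k)$.

\emph{Joining.} Let $Z=1+\sum_t|z'_t|=O(n)$, and put $r_t=\max\{1,\lceil k|z'_t|/(RZ)\rceil\}$. Then
\[
 r_t\le k/R,\qquad |z'_t|/r_t=O(n/k),\qquad \sum_tr_t\le N+k=O(\eta).
\]
We begin $\main$ with a connector from the root to a vertex of phase $\varphi$, which reads the letters between position $o''$ and the first block of $I'$. It exists and has $O(k)$ edges, because the number of these letters lies between $R$ and $R+k$, and is congruent to $-o\equiv\varphi$ modulo $P$.

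Next we process the blocks $t\in I'$ in order. Cut $\pi_t$ into $k/R$ pieces of reading length $R$; all of them start and end in phase $\varphi$. Replace each of the first $r_t$ of them by a connector of reading length $R$ that has the same last vertex, and starts where the walk built so far ends. A connector visits all vertices, so we can insert into each of these $r_t$ connectors the silent cycles with multiplicities $\lfloor z'_t/r_t\rfloor$. Keep the rest of $\pi_t$; it reads the same positions as before. After the last block, return to the root along a simple path.

Each replacement and each rounding down changes the Parikh image and the cost by $O(1)$, which is $O(\eta)$ in total. This proves (a) and (c). Within block $t$, the cycles of $z'_t$ are executed in equal portions of $O(n/k)$ edges, and there are $O(k)$ other edges. So a prefix that ends in block $t$ has its Parikh image within $O(\eta)$ of the line segment from $Q_{t-1}$ to $Q_t$, where the sum before the first block is $0$. As $K$ is convex, (b) follows.

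\medskip\noindent
\textbf{Step 3: the walk $\rest$.}
By \eqref{eq:xi}, (a), and $\psi^h=[\sigma^+]+[\tau]+[\sigma^-]$, we have
\[
 \psi'-M[\sigma^+]-(M-M_0)[\tau]-[\main]-M[\sigma^-]=M_0[\tau]+O(\eta).
\]
This is an integer circulation. The walk $\tau$ uses every edge, so we can choose $C_1$ such that the circulation is positive on every edge. By Euler's theorem it is the Parikh image of a closed walk $\rest$ at the root, with $O(M_0)$ edges. Now $[\rho'_i]=\psi'_i$ for all $i$. In particular $\rho'$ has reading length $n$, and never reads the padding.

\medskip\noindent
\textbf{Step 4: firability.}
Outside $\Omega$, the vector $x'$ agrees with the root. So along any walk from the root these counters equal the entries of the current vertex, and are nonnegative.

Consider a counter in $\Omega$; all vectors below are evaluated at this counter. If $\In$ is finite, then $x'=\In$, and $(\sigma^+)^M$ is firable by (P1). Otherwise $x'\ge Mx^h-O(1)$ by \eqref{eq:xi}, and no prefix of $(\sigma^+)^M$ subtracts more than $M(x^h-1)$. So the counter stays at least $M-O(1)$. The whole walk ends in $y'$, and the same argument, read backward from $y'$, applies to the suffix $(\sigma^-)^M$.

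After $(\sigma^+)^M\tau^r$, where $0\le r\le M-M_0$, the value of the counter is, by \eqref{eq:pm} and \eqref{eq:xi},
\[
 (1-\gamma)\tilde x+(M-r)x^++rx^-+O(1)\ \ge\ (1-\gamma)\tilde x+M-O(1).
\]
Inside one copy of $\tau$ it changes by $O(1)$. By (b) and Step 3, a prefix of $\main\rest$ adds $\delta(q)+O(M_0)$ for some $q\in K$. By Lemma~\ref{lem:silent} and convexity, $(1-\gamma)\tilde x+\delta(q)\ge0$ for all $q\in K$, including $q=0$. Hence the counter stays at least $M-O(M_0)$ between the two pumping phases. We choose $C_2$ so large compared to $C_1$ that all these lower bounds are nonnegative. Then $\rho'_i$ is firable from $x'_i$, and $\rho'$ is an accepting run.

\medskip\noindent
\textbf{Step 5: cost.}
Outside the walks $\main$, the run $\rho'$ has $O(M)$ transitions, each of cost at most $1$. Summing (c) over the components, and using $\sum_{i,j}c(\tilde z_{ij})\le s$, we obtain
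\[
 f(w)\le c(\rho',w)\le\cost(\mu,w)+O(M\log k).
\]
The constants $C_1$ and $C_2$ depend only on the scheme, and there are finitely many schemes. Thus $M=O(\dev(\mu)+n/k)$, and the lemma follows. \qed

\end{document}
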